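\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}

\begin{document}

\title[Split tropical second main theorem]{A split tropical second main theorem and the exact defect relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D35; Secondary 14T10, 32H30}

\maketitle

\section{Introduction}

Tropical Nevanlinna theory, which originates in \cite{HS}, compares the growth of a continuous piecewise linear function with the distribution of its corners. Its second main theorem is due to Laine and Tohge \cite{LT}. If $f$ is a nonconstant tropical meromorphic function of hyper-order $\rho_2<1$, if $0<\delta<1-\rho_2$, and if the distinct real numbers $a_1,\ldots,a_q$ lie below the infimum $L_f$ of the values of $f$ at its poles, then
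\begin{equation}\label{LTest}
(q-1)T(r,f)\leq\sum_{j=1}^qN\bigl(r,1_\circ\oslash(f\oplus a_j)\bigr)-N(r,1_\circ\oslash f)+o\bigl(T(r,f)/r^\delta\bigr)
\end{equation}
outside a set of finite logarithmic measure. In this paper we strengthen the projective form of this theorem far enough to determine exactly which defects a tropical holomorphic curve can have.

\medskip

We use the notation $x\oplus y=\max(x,y)$, $x\otimes y=x+y$, $x\oslash y=x-y$ and $1_\circ=0$. A tropical entire function is a convex piecewise linear function $g:\R\to\R$. Its roots are the points $b$ where the slope jumps, the jump $\omega_g(b)$ is the multiplicity, and
$$N(r,1_\circ\oslash g)=\frac12\sum_{|b|<r}\omega_g(b)(r-|b|).$$
The space $\TP^n$, $n\geq1$, consists of the vectors in $(\R\cup\{-\infty\})^{n+1}$ with at least one finite coordinate, modulo addition of a constant. A tropical holomorphic curve $f=[f_0:\cdots:f_n]:\R\to\TP^n$ is given by tropical entire functions without a common root. Its characteristic function is
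$$T_f(r)=\tfrac12\bigl(F(r)+F(-r)\bigr)-F(0),\qquad F=\max_if_i .$$

\begin{definition}
A homogeneous tropical polynomial of degree $d\geq1$ is
$$P(x)=\max_{\nu\in\Lambda}\bigl(a_\nu+\langle\nu,x\rangle\bigr),\qquad a_\nu\in\R,$$
where $\Lambda$ is a nonempty set of vectors of nonnegative integers with $\nu_0+\cdots+\nu_n=d$. The hypersurface $V(P)$ is the set of $x\in\TP^n$ at which the maximum is $-\infty$ or is attained at least twice. Hypersurfaces $V(P_1),\ldots,V(P_q)$, $q\geq n+1$, are in \emph{general position} if no $n+1$ of them have a common point.
\end{definition}

As in \cite{WC}, monomials are allowed, so the sets $\{x_i=-\infty\}$ are hyperplanes. Given a nonconstant curve $f$ and polynomials $P_j$ of degrees $d_j$, we write
$$N_j(r)=\frac1{d_j}N\bigl(r,1_\circ\oslash(P_j\circ f)\bigr),\qquad Z_i(r)=N(r,1_\circ\oslash f_i),$$
and we define the defect of $V(P_j)$ by
$$\delta_j=1-\limsup_{r\to\infty}\frac{N_j(r)}{T_f(r)} .$$

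\medskip

The estimate (\ref{LTest}) was extended to curves by Korhonen and Tohge \cite{KT}, to hypersurfaces by Cao and Zheng \cite{CZ}, and to several variables by Cao and Peng \cite{CP}. Halonen, Korhonen and Filipuk \cite{HKF} removed the growth condition. They also solved several versions of the inverse problem for tropical meromorphic functions and hypersurfaces. The strongest second main theorem known to us is
\begin{equation}\label{HCest}
(q-n-1)T_f(r)+\sum_{i=0}^nZ_i(r)\leq\sum_{j=1}^qN_j(r)+O(1)
\end{equation}
for targets in general position. It was proved by Wang and Cao \cite{WC} for hyperplanes and nondegenerate curves, and by Huang and Cao \cite{HC} for hypersurfaces and all nonconstant maps $\R^k\to\TP^n$. It gives $\sum_j\delta_j\leq n+1$, and the constant $n+1$ is attained \cite{HC}. In the classical theory of meromorphic functions, the defect relation is the only constraint on the defects, by Drasin's theorem \cite{D}. It is natural to ask whether the same is true here.

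\medskip

It is not, for any $n\geq2$. We show in Section \ref{smt} that for curves the inequality (\ref{HCest}) is the sum of $q-n$ separate inequalities, which involve disjoint groups of targets. The resulting defect relation is exact. By Theorem \ref{inverse}, numbers $\delta_1,\ldots,\delta_q\in[0,1]$ are the defects of a nonconstant curve in $\TP^n$ with respect to some hypersurfaces in general position \emph{if and only if} the following holds:
\begin{quote}
there are $q-n-1$ disjoint sets $G\subset\{1,\ldots,q\}$, leaving at least two indices unused, each of which satisfies $\sum_{j\in G}(1-\delta_j)\geq1$.
\end{quote}
In particular, at most $2n$ of the hypersurfaces are deficient.

\medskip

In Section \ref{super} we solve the same problem for curves with $T_f(r)/r\to\infty$, with the growth prescribed arbitrarily. The answer is different. If $\delta_1\geq\cdots\geq\delta_q$ and exactly $p$ of these numbers are positive, the condition is that either $p\leq n$, or else $n<p\leq2n$ and $\delta_{2n+1-p}+\delta_{n+1}\leq1$.

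\medskip

Finally, in Section \ref{arb} we drop the assumption of general position and allow several variables. For arbitrary hypersurfaces we determine all valid inequalities of the shape (\ref{HCest}) in terms of Newton polytopes.

\section{Jensen formula for curves and hypersurfaces}

For a tropical entire function $g$, the Jensen formula of \cite{HS} and \cite[Theorem 2.1]{LT} reads
\begin{equation}\label{jensen}
N(r,1_\circ\oslash g)=\tfrac12\bigl(g(r)+g(-r)\bigr)-g(0).
\end{equation}
In particular $T_f(r)=N(r,1_\circ\oslash F)$ is nonnegative and convex, and $T_f(0)=0$. If $T_f\equiv0$, then $F$ is linear. Each $f_i-F$ is then convex and bounded above, so $f$ is constant. Hence for a nonconstant curve $T_f(r)/r$ is nondecreasing and has a limit in $(0,+\infty]$. We say that $f$ has \emph{superlinear growth} if this limit is infinite.

\medskip

Let $\Lambda_j$ be the set of exponents of $P_j$. For $y\in\R^{n+1}$ put
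$$M(y)=\max_iy_i,\qquad h_j(y)=\frac1{d_j}\max_{\nu\in\Lambda_j}\langle\nu,y\rangle .$$
These functions are positively homogeneous, nondecreasing in each variable and $1$-Lipschitz in the maximum norm, and $h_j\leq M$. For a hyperplane, $h_j(y)=\max_{i\in S_j}y_i$, where the \emph{support} $S_j$ is the set of indices of the variables that occur in $P_j$. Inequalities between vectors are understood coordinatewise. The reduction to the functions $h_j$ in the next lemma is also the starting point of \cite{HC}.

\begin{lemma}\label{basic}
Define $y=y(r)$ and $z=z(r)$ by $y_i=f_i(r)-f_i(0)$ and $z_i=f_i(-r)-f_i(0)$. Then, for all $r>0$,
\begin{align*}
2Z_i(r)&=y_i+z_i\geq0,\\
2T_f(r)&=M(y)+M(z)+O(1),\\
2N_j(r)&=h_j(y)+h_j(z)+O(1).
\end{align*}
The bounded terms depend only on the values $f_i(0)$ and the polynomials. Moreover, $y_i,z_i\geq-Kr$ for a constant $K$.
\end{lemma}

\begin{proof}
We have
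$$(P_j\circ f)(r)=\max_{\nu\in\Lambda_j}\Bigl(a_{j,\nu}+\sum_i\nu_if_i(0)+\langle\nu,y\rangle\Bigr)=d_jh_j(y)+O(1),$$
and likewise at $-r$ and for $F$. Now apply (\ref{jensen}) to $f_i$, $F$ and $P_j\circ f$. The last assertion holds because $f_i$ lies above a supporting line at the origin.
\end{proof}

All our extremal curves come from the following lemma.

\begin{lemma}\label{model}
Let $\eta,\zeta\in\R^{n+1}$.

(i) If $\eta+\zeta\geq0$, there is a curve whose components have at most one root each and for which $y(r)=r\eta+O(1)$ and $z(r)=r\zeta+O(1)$.

(ii) If $\eta,\zeta\geq0$ and $\Phi:[0,\infty)\to[0,\infty)$ is convex with $\Phi(0)=0$, there is a curve for which $y(r)=\Phi(r)\eta+O(1)$ and $z(r)=\Phi(r)\zeta+O(1)$.
\end{lemma}

\begin{proof}
For (i), take $f_i(x)=\max\bigl(\eta_i(x-i),-\zeta_i(x-i)\bigr)$. The only possible root of $f_i$ is $i$, so there is no common root.

For (ii), let $\Psi_i(x)$ be $\eta_i\Phi(x)$ for $x\geq0$ and $\zeta_i\Phi(-x)$ for $x\leq0$. This function is convex on $\R$. Let $f_i$ be its piecewise linear interpolant at a locally finite set of nodes, so fine that $|f_i-\Psi_i|\leq1$. Then $f_i$ is convex. We choose the $n+1$ sets of nodes to be disjoint, so there is no common root.
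\end{proof}

\section{General position in the tropical setting}

We need one consequence of general position, and a converse for hyperplanes. The passage to complex polynomials in the first proof is taken from \cite[Lemma 3.1]{HC}.

\begin{lemma}\label{faces}
Let $V(P_1),\ldots,V(P_q)$ be in general position, and let $W\subset\{0,\ldots,n\}$ be nonempty. Then all but at most $n+1-|W|$ of the polynomials have a monomial that involves only variables $x_i$ with $i\in W$.
\end{lemma}

\begin{proof}
Suppose that $n+2-|W|$ of the polynomials have no such monomial. Add $|W|-1$ others to obtain a set $J$ of $n+1$ indices. For $t>1$ and $j\in J$ consider the complex forms
$$P_{j,t}(X)=\sum_{\nu\in\Lambda_j}t^{a_{j,\nu}}X^\nu .$$
The first $n+2-|W|$ of them vanish identically on the projective subspace $\{X_i=0:i\notin W\}$. This subspace has dimension $|W|-1$, so the other $|W|-1$ forms have a common zero $X(t)$ in it.

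Normalize by $\max_i|X_i(t)|=1$. Along a sequence $t\to\infty$, the numbers $\log_t|X_i(t)|$ converge to limits $w_i\in[-\infty,0]$ with $\max_iw_i=0$. If $w\notin V(P_j)$ for some $j\in J$, then one term $a_{j,\nu}+\langle\nu,w\rangle$ is finite and strictly larger than the others. For large $t$, the corresponding term of $P_{j,t}(X(t))$ is then larger in modulus than the sum of the others, which is impossible. So $w$ lies on $n+1$ of the hypersurfaces, a contradiction.
\end{proof}

The second proof combines Hall's marriage theorem with the standard argument on tropically nonsingular matrices, compare \cite[Lemma 5.1]{RST}.

\begin{lemma}\label{generic}
Let $S_1,\ldots,S_q$, $q\geq n+1$, be nonempty subsets of $\{0,\ldots,n\}$ such that
\begin{equation}\label{hall}
\#\{j:S_j\subset U\}\leq|U|\quad\text{for every proper subset }U\text{ of }\{0,\ldots,n\}.
\end{equation}
Then there are hyperplanes in general position with supports $S_1,\ldots,S_q$.
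\end{lemma}

\begin{proof}
Take $P_j(x)=\max_{i\in S_j}(a_{ji}+x_i)$, with the numbers $a_{ji}$ linearly independent over $\mathbb Q$. Let $J$ be a set of $n+1$ indices. By (\ref{hall}), any $m$ of the sets $S_j$, $j\in J$, have a union of size at least $m$. By Hall's theorem there is a bijection $\pi:J\to\{0,\ldots,n\}$ with $\pi(j)\in S_j$. Different such bijections have different weights $\sum_ja_{j,\pi(j)}$. Let $\pi$ be the one of largest weight.

Suppose that $x\in V(P_j)$ for all $j\in J$. If $x_i$ is finite and $j=\pi^{-1}(i)$, then $P_j(x)$ is finite and attained twice. Hence there is $i'\in S_j$, $i'\neq i$, with
$$a_{ji'}+x_{i'}\geq a_{ji}+x_i .$$
In particular $x_{i'}$ is finite. The map $i\mapsto i'$ has a cycle of length at least two. When we add the inequalities along this cycle, the coordinates of $x$ cancel. Changing $\pi$ along the cycle therefore gives another bijection of at least the same weight, a contradiction.
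\end{proof}

\section{Split second main theorem}\label{smt}

In this and the next two sections, $q\geq n+1$ and $\kappa:=q-n-1$. The following theorem needs no assumption on growth or nondegeneracy and has no exceptional set.

\begin{theorem}\label{split}
Let $f:\R\to\TP^n$ be a nonconstant tropical holomorphic curve, and let $V(P_1),\ldots,V(P_q)$ be in general position. There is a constant $C$ with the following property. For every $r>0$ there are decompositions into disjoint sets
$$\{1,\ldots,q\}=G_0\cup\cdots\cup G_\kappa,\qquad\{0,\ldots,n\}=E_0\cup\cdots\cup E_\kappa,$$
with $|G_0|=|E_0|\geq2$ and $|G_s|=|E_s|+1\geq1$ for $s\geq1$, such that
\begin{align}
\sum_{i\in E_0}Z_i(r)&\leq\sum_{j\in G_0}N_j(r)+C,\label{split0}\\
T_f(r)+\sum_{i\in E_s}Z_i(r)&\leq\sum_{j\in G_s}N_j(r)+C\qquad(1\leq s\leq\kappa).\label{splits}
\end{align}
\end{theorem}

The sum of these $q-n$ inequalities is (\ref{HCest}). Before proving the theorem, we record what it says about defects.

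\begin{definition}\label{adm}
A vector $(\delta_1,\ldots,\delta_q)\in[0,1]^q$ is \emph{$n$-admissible} if there are disjoint sets $G_1,\ldots,G_\kappa\subset\{1,\ldots,q\}$, whose union omits at least two indices, such that
$$\sum_{j\in G_s}(1-\delta_j)\geq1\qquad(1\leq s\leq\kappa).$$
\end{definition}

\begin{corollary}\label{defects}
In the situation of Theorem \ref{split}, the vector of defects is $n$-admissible. In particular, at most $2n$ defects are positive.
\end{corollary}

\begin{proof}
The defects lie in $[0,1]$ by Lemma \ref{basic}. There are only finitely many decompositions, so one of them serves for a sequence $r\to\infty$. Divide (\ref{splits}) by $T_f(r)$ and use $Z_i\geq0$ to get admissibility.

If exactly $t$ of the sets $G_1,\ldots,G_\kappa$ are singletons, then $t+2(\kappa-t)\leq q-2$, that is, $t\geq q-2n$. An index that forms a singleton has defect zero.
\end{proof}

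\begin{remark}
For $n=1$ we recover (\ref{LTest}), with the bounded error term already known from \cite{HKF} and \cite{WC}. Write a tropical meromorphic function as $f=f_1-f_0$, with $f_0,f_1$ entire and without common roots. Then $T(r,f)$ differs by $O(1)$ from the characteristic of $[f_0:f_1]$, see \cite{KT}. Take the $q+2$ targets $x_0$, $x_1$ and $(a_j\otimes x_0)\oplus x_1$. If $a_j<L_f$, then $f\oplus a_j$ has the same poles as $f$, with the same multiplicities. So its roots are those of $(a_j\otimes f_0)\oplus f_1=f_0+(f\oplus a_j)$. Adding (\ref{split0}) and (\ref{splits}) gives
$$qT(r,f)\leq\sum_{j=1}^qN\bigl(r,1_\circ\oslash(f\oplus a_j)\bigr)+O(1).$$
This implies (\ref{LTest}), because $N(r,1_\circ\oslash f)\leq T(r,f)+O(1)$.
\end{remark}

The proof of Theorem \ref{split} rests on two lemmas. The first assigns a coordinate to each target at a single point. Ordering the targets by size in this way is familiar from Ru's non-Archimedean second main theorem \cite{R}. The second lemma compares the assignments made at $r$ and at $-r$, and it is the source of the splitting.

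\begin{lemma}\label{assign}
Let the hypersurfaces be in general position, let $y\in\R^{n+1}$, and let $y_a=M(y)$. There is a map $\sigma:\{1,\ldots,q\}\to\{0,\ldots,n\}$ which takes the value $a$ exactly $\kappa+1$ times and every other value once, such that $h_j(y)\geq y_{\sigma(j)}$ for all $j$.
\end{lemma}

\begin{proof}
Order the indices so that $y_{i_0}\geq\cdots\geq y_{i_n}$, with $i_0=a$, and $h_{j_1}(y)\geq\cdots\geq h_{j_q}(y)$. By Lemma \ref{faces} with $W=\{i_0,\ldots,i_s\}$, at least $q-n+s$ indices $j$ satisfy $h_j(y)\geq y_{i_s}$. Hence
$$h_{j_{q-n+s}}(y)\geq y_{i_s}\qquad(0\leq s\leq n).$$
Put $\sigma(j_l)=a$ for $l\leq q-n$, and $\sigma(j_{q-n+s})=i_s$ for $1\leq s\leq n$.
\end{proof}

\begin{lemma}\label{paths}
Let $\sigma,\tau:\{1,\ldots,q\}\to\{0,\ldots,n\}$. Suppose that $\sigma$ takes the value $a$, and $\tau$ the value $b$, exactly $\kappa+1$ times, and that each map takes every other value once. Then there are decompositions with the cardinalities stated in Theorem \ref{split} such that $a,b\in E_0$ and

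(i) both $\sigma$ and $\tau$ map $G_0$ bijectively onto $E_0$;

(ii) for $s\geq1$, the set $G_s$ is mapped bijectively onto $E_s\cup\{a\}$ by $\sigma$ and onto $E_s\cup\{b\}$ by $\tau$.
\end{lemma}

\begin{proof}
Form a directed multigraph on the vertices $0,\ldots,n$, with one edge from $\tau(j)$ to $\sigma(j)$ for each $j$. Loops are allowed. Call a vertex ordinary if it is neither $a$ nor $b$. An ordinary vertex has exactly one incoming edge and one outgoing edge.

Start with any of the $\kappa+1$ edges that leave $b$, and follow the edges until the first arrival at $a$ or $b$. From an ordinary vertex such a walk can be traced backwards in only one way. So no ordinary vertex is met twice, either by one walk or by two different walks. Hence all $\kappa+1$ walks terminate, and no two of them share an edge or an interior vertex.

If $a\neq b$, then $b$ has only one incoming edge. So at least $\kappa$ of the walks end at $a$, and we select $\kappa$ of these. If $a=b$, all walks end at $a$, and we select all except a longest one. Let $G_s$ be the set of edges and $E_s$ the set of interior vertices of the $s$-th selected walk. Then (ii) holds.

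Let $G_0$ and $E_0$ consist of the remaining edges and vertices. The selected walks use $\kappa$ edges into $a$, $\kappa$ edges out of $b$, and both edges at each of their interior vertices. Thus, among the edges in $G_0$, each vertex of $E_0$ has exactly one incoming and one outgoing edge, and the other vertices have none. This is (i).

It remains to see that $|E_0|\geq2$. This is clear if $a\neq b$. If $a=b$, then either the walk that we left out has an interior vertex, or all the walks are loops and $E_0=\{0,\ldots,n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Fix $r$, and let $y,z$ be as in Lemma \ref{basic}. Choose $a,b$ with $y_a=M(y)$ and $z_b=M(z)$. Lemma \ref{assign} gives a map $\sigma$ for $y$ and a map $\tau$ for $z$, so that
$$2N_j(r)\geq y_{\sigma(j)}+z_{\tau(j)}-O(1)\qquad(1\leq j\leq q).$$
Take the decompositions of Lemma \ref{paths}. For $s\geq1$ we obtain
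\begin{align*}
2\sum_{j\in G_s}N_j(r)&\geq y_a+z_b+\sum_{i\in E_s}(y_i+z_i)-O(1)\\
&=2T_f(r)+2\sum_{i\in E_s}Z_i(r)-O(1).
\end{align*}
For $G_0$ we obtain the same inequality without the terms $y_a+z_b$ and $2T_f(r)$. All bounded terms are independent of $r$.
\end{proof}

\section{An application to the inverse problem: arbitrary growth}

We now show that Corollary \ref{defects} is the only restriction on the defects. The targets must be constructed together with the curve, since a hyperplane with full support is never deficient.

\begin{theorem}\label{inverse}
For $(\delta_1,\ldots,\delta_q)\in[0,1]^q$ the following are equivalent.

(i) These numbers are the defects of a nonconstant curve in $\TP^n$ with respect to some hypersurfaces in general position.

(ii) The vector is $n$-admissible.

(iii) There are hyperplanes in general position, and a curve in $\TP^n$ whose components have at most one root each, such that
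$$T_f(r)=r/2+O(1),\qquad N_j(r)=(1-\delta_j)T_f(r)+O(1)\quad(1\leq j\leq q).$$
\end{theorem}

\begin{example}
Let $\delta_1\geq\delta_2\geq\cdots$, with missing entries read as zero. In $\TP^2$ the exact defect relation is
$$\delta_5=0,\qquad\delta_3+\delta_4\leq1 .$$
Thus four defects equal to $3/5$ are impossible, although their sum is less than $n+1=3$. In $\TP^3$, six positive numbers in $[0,1]$ occur as defects if and only if $\delta_3+\delta_6\leq1$ and $\delta_4+\delta_5\leq1$.
\end{example}

\begin{remark}
The combinatorial form of the answer is unavoidable. Take $q=n+3$, $\delta_1=\delta_2=1$ and $\sum_j\delta_j=n+1$. The vector then occurs if and only if the numbers $1-\delta_j$ can be divided into two groups with equal sums. This is the partition problem, which is well known to be NP-complete.
\end{remark}

To prove the theorem, we first represent the numbers $1-\delta_j$ by intervals, which may degenerate to points.

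\begin{lemma}\label{intervals}
If $(\delta_1,\ldots,\delta_q)$ is $n$-admissible, there are intervals $J_j=[u_j,v_j]\subset[0,1]$ of lengths $\varepsilon_j=1-\delta_j$ such that

(a) every point of $[0,1]$ lies in at least $\kappa$ of them;

(b) each of the points $0$ and $1$ lies in at least $\kappa+1$ of them;

(c) for each $j$, at most $\kappa$ indices $j'$ satisfy both $u_{j'}<u_j$ and $v_j<v_{j'}$.
\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_\kappa$ be as in Definition \ref{adm}. For $j\in G_s$, let $c_j$ be the sum of the $\varepsilon_{j'}$ with $j'\in G_s$ and $j'<j$, and put $u_j=\min(c_j,1-\varepsilon_j)$. Then $J_j$ contains $[c_j,c_j+\varepsilon_j]\cap[0,1]$, so the intervals of each group cover $[0,1]$. At least two indices remain. Give one of them the interval $[0,\varepsilon_j]$, and give the others the intervals $[1-\varepsilon_j,1]$. Now (a) and (b) hold.

Suppose that (c) fails for some $j$. Then $J_j$ contains neither $0$ nor $1$, and each of its points lies in $\kappa+1$ other intervals. Replacing $J_j$ by $[0,\varepsilon_j]$ therefore preserves (a) and (b). It also increases the number of intervals that contain $0$. After at most $q$ such replacements, (c) holds.
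\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Clearly (iii) implies (i), and (i) implies (ii) by Corollary \ref{defects}. Assume (ii), and take the intervals of Lemma \ref{intervals}.

\medskip

\emph{Ordering the intervals.} Let $\ell(j)\in\{1,\ldots,q\}$ be the rank of $j$ in the lexicographic order of the triples $(u_j,v_j,j)$. Let $\rho(j)$ be its rank in the lexicographic order of the triples $(v_j,u_j,j)$. Two intervals with the same left endpoint, or the same right endpoint, are compared in the same way by both orders. So if $j'$ precedes $j$ in the first order and follows it in the second, then $u_{j'}<u_j$ and $v_j<v_{j'}$. By (c),
\begin{equation}\label{ranks}
\ell(j)\leq\rho(j)+\kappa .
\end{equation}

\medskip

\emph{The curve.} Let $u_{(1)}\leq\cdots\leq u_{(q)}$ and $v_{(1)}\leq\cdots\leq v_{(q)}$ be the endpoints in increasing order, so that $u_j=u_{(\ell(j))}$ and $v_j=v_{(\rho(j))}$. Put
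$$\alpha_i=u_{(\kappa+1+i)},\qquad\beta_i=v_{(i+1)}\qquad(0\leq i\leq n).$$
Both sequences are nondecreasing, and $\alpha_0=0$, $\beta_n=1$ by (b).

We claim that $\alpha_i\leq\beta_i$. Otherwise choose $x$ with $\beta_i<x<\alpha_i$. At most $\kappa+i$ intervals have $u_j\leq x$, and at least $i+1$ of these have $v_j<x$. So $x$ lies in fewer than $\kappa$ intervals, contrary to (a). We may therefore take the curve of Lemma \ref{model}(i) with $\eta=\beta$ and $\zeta=-\alpha$. It has $T_f(r)=r/2+O(1)$.

\medskip

\emph{The hyperplanes.} Put
$$s_j=\max\bigl(\ell(j)-\kappa-1,0\bigr),\qquad t_j=\min\bigl(\rho(j)-1,n\bigr),\qquad S_j=\{s_j,\ldots,t_j\}.$$
By (\ref{ranks}) and $\ell(j)\leq q$ we have $0\leq s_j\leq t_j\leq n$.

To check (\ref{hall}), let $U$ omit an index $i$. A set $S_j\subset U$ satisfies either $t_j<i$ or $s_j>i$. In the first case $t_j=\rho(j)-1$, and we assign to $j$ the element $t_j$ of $U$. In the second case $s_j=\ell(j)-\kappa-1$, and we assign to $j$ the element $s_j$ of $U$. This assignment is injective, so (\ref{hall}) holds. By Lemma \ref{generic}, the $S_j$ are the supports of hyperplanes in general position.

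\medskip

\emph{The defects.} We have $\alpha_{s_j}=u_j$. This is the definition of $\alpha$ if $\ell(j)\geq\kappa+1$, and otherwise both sides are $0$. In the same way $\beta_{t_j}=v_j$. Hence
$$h_j(\eta)+h_j(\zeta)=\max_{i\in S_j}\beta_i-\min_{i\in S_j}\alpha_i=v_j-u_j=1-\delta_j ,$$
and (iii) follows from Lemma \ref{basic}.
\end{proof}

\section{An application to the inverse problem: superlinear growth}\label{super}

The curves just constructed have linear growth. Faster growth imposes a stronger condition, and this condition does not depend on the rate of growth.

\begin{theorem}\label{inverse2}
Let $1\geq\delta_1\geq\cdots\geq\delta_q\geq0$, and let $p$ be the number of positive terms. Let $\Phi:[0,\infty)\to[0,\infty)$ be any convex function with $\Phi(0)=0$ and $\Phi(r)/r\to\infty$. The following are equivalent.

(i) The $\delta_j$ are the defects of a curve of superlinear growth in $\TP^n$ with respect to some hypersurfaces in general position.

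(ii) Either $p\leq n$, or else $n<p\leq2n$ and $\delta_{2n+1-p}+\delta_{n+1}\leq1$.

(iii) There are hyperplanes in general position and a curve in $\TP^n$ such that
$$T_f(r)=\Phi(r)+O(1),\qquad N_j(r)=(1-\delta_j)\Phi(r)+O(1)\quad(1\leq j\leq q).$$
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Assume (i). By Lemma \ref{basic}, replacing the coordinates of $y(r)$ and $z(r)$ by their positive parts changes them by $O(r)$. Denote the new vectors by $y^+$ and $z^+$. Then $h_j(y^+)\geq0$ for all $j$. By Lemma \ref{assign}, $h_j(y^+)=M(y^+)$ for all $j$ outside a set $A$ of $n$ indices. Let $B$ be the corresponding set for $z^+$, and for large $r$ put
$$\theta(r)=\frac{M(y^+)}{M(y^+)+M(z^+)} .$$
Writing $\chi_A$ for the indicator function of $A$, we obtain
$$T_f(r)-N_j(r)\leq\bigl(\theta(r)\chi_A(j)+(1-\theta(r))\chi_B(j)\bigr)T_f(r)+O(r).$$
Choose a sequence $r\to\infty$ along which $A$ and $B$ are constant and $\theta(r)$ converges to some $\theta$. Then
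\begin{equation}\label{AB}
\delta_j\leq\theta\chi_A(j)+(1-\theta)\chi_B(j)\qquad(1\leq j\leq q).
\end{equation}
Hence $p\leq|A\cup B|\leq2n$ and $|A\cap B|\leq2n-p$. By symmetry we may assume that $\theta\geq1/2$. Outside $A$ we have $\delta_j\leq1-\theta$, so $\delta_{n+1}\leq1-\theta$. Outside $A\cap B$ we have $\delta_j\leq\theta$, so $\delta_{2n+1-p}\leq\theta$ when $p>n$. This proves (ii).

\medskip

Now assume (ii). Put $m=\max(p-n,0)$. Let $\theta=\delta_{n+1-m}$ if $m\geq1$, and $\theta=0$ if $m=0$. Define $\alpha_0=0$, $\beta_m=1$ and
\begin{align*}
\alpha_t&=\delta_{n+1-t}&&(1\leq t\leq m),\\
\beta_t&=1-\delta_{n+1+t}&&(0\leq t\leq m-1),\\
\alpha_{m+j}&=\theta,\quad\beta_{m+j}=\theta+1-\delta_j&&(1\leq j\leq n-m).
\end{align*}
The ordering of the $\delta_j$ and (ii) give
$$0=\alpha_0\leq\cdots\leq\alpha_m=\theta\leq\beta_0\leq\cdots\leq\beta_m=1,\qquad\theta\leq\beta_{m+j}\leq1 .$$
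Define the supports by
\begin{align*}
S_j&=\{m+j\}&&(1\leq j\leq n-m),\\
S_{n+1-t}&=\{t,\ldots,n\}&&(1\leq t\leq m),\\
S_{n+1+t}&=\{0,\ldots,t\}&&(0\leq t\leq m-1),
\end{align*}
and $S_j=\{0,\ldots,n\}$ for $j>n+m$. In every case
$$\max_{i\in S_j}\beta_i-\min_{i\in S_j}\alpha_i=1-\delta_j .$$

To the sets in the three displayed lines assign their elements $m+j$, $t$ and $t$, respectively. Two of these sets that receive the same element have union $\{0,\ldots,n\}$. So the assignment is injective on the sets contained in a given proper subset, and (\ref{hall}) holds. Lemma \ref{generic} provides the hyperplanes. For the curve, use Lemma \ref{model}(ii) with $\eta_i=2(\beta_i-\theta)$ and $\zeta_i=2(\theta-\alpha_i)$. Lemma \ref{basic} then gives (iii).
\end{proof}

\begin{remark}
Summing (\ref{AB}) gives $\sum_j\delta_j\leq n$ for curves of superlinear growth, and $n$ is attained for every $\Phi$. This is the bound that Ru \cite{R} obtained for non-Archimedean curves. A total defect larger than $n$ therefore forces $T_f(r)=O(r)$.
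\end{remark}

\section{Hypersurfaces in arbitrary position}\label{arb}

In this section $P_1,\ldots,P_q$ are arbitrary, $q\geq1$, and $f:\R^k\to\TP^n$ is a tropical holomorphic map with $k\geq1$. Its components are convex and piecewise linear. The functions $T_f$, $Z_i$ and $N_j$ are given by (\ref{jensen}), with the mean of the values at $\pm r$ replaced by the mean over the sphere of radius $r$; see \cite{CP} and \cite[(2.13), (2.17)]{HC}.

Let $\Delta_j$ be the convex hull of $d_j^{-1}\Lambda_j$. Given weights $c_j>0$, form the Minkowski sum
$$\Delta=c_1\Delta_1+\cdots+c_q\Delta_q .$$
Its support function is $H=\sum_jc_jh_j$. We write $e_0,\ldots,e_n$ for the standard basis of $\R^{n+1}$.

\begin{theorem}\label{newton}
Let $k\geq1$, $\lambda\geq0$ and $\mu=(\mu_0,\ldots,\mu_n)\geq0$, and consider the inequality
\begin{equation}\label{general}
\lambda T_f(r)+\sum_{i=0}^n\mu_iZ_i(r)\leq\sum_{j=1}^qc_jN_j(r)+S(r).
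\end{equation}

(i) It holds for every $f:\R^k\to\TP^n$ with $S(r)=O(1)$ if and only if, for all $a\neq b$, there is $\gamma\geq\mu$ such that $\gamma+\lambda e_a$ and $\gamma+\lambda e_b$ both lie in $\Delta$.

(ii) It holds for every $f:\R^k\to\TP^n$ with $S(r)=O(r)$ if and only if, for every $a$, there is $\gamma\geq\mu$ such that $\gamma+\lambda e_a\in\Delta$.
\end{theorem}

\begin{proof}
We first prove sufficiency. For a unit vector $\xi\in\R^k$ put
$$y_i=f_i(r\xi)-f_i(0),\qquad z_i=f_i(-r\xi)-f_i(0).$$
By convexity $y+z\geq0$ and $y_i,z_i\geq-Kr$, with $K$ independent of $\xi$. The formulas of Lemma \ref{basic} remain true when their right-hand sides are averaged over $\xi$. Choose $a,b$ with $y_a=M(y)$ and $z_b=M(z)$.

Under the condition in (i), a suitable $\gamma$ also exists when $a=b$, since $n\geq1$. Therefore
\begin{align*}
H(y)+H(z)&\geq\langle\gamma+\lambda e_a,y\rangle+\langle\gamma+\lambda e_b,z\rangle\\
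&\geq\lambda\bigl(M(y)+M(z)\bigr)+\langle\mu,y+z\rangle .
\end{align*}
Under the condition in (ii),
$$H(y)\geq\langle\gamma+\lambda e_a,y\rangle\geq\lambda M(y)+\langle\mu,y\rangle-O(r),$$
and the same holds for $z$. In both cases, averaging over $\xi$ gives (\ref{general}).

\medskip

For necessity, first let $k=1$. Suppose that the condition in (i) fails for $a,b$. Then the compact convex set $(\Delta-\lambda e_a)\times(\Delta-\lambda e_b)$ is disjoint from the closed convex set $\{(\gamma,\gamma):\gamma\geq\mu\}$. By strict separation there are $\eta,\zeta\in\R^{n+1}$ with
$$H(\eta)-\lambda\eta_a+H(\zeta)-\lambda\zeta_b<\inf_{\gamma\geq\mu}\langle\gamma,\eta+\zeta\rangle .$$
The infimum is finite, so $\eta+\zeta\geq0$ and
\begin{equation}\label{sep}
H(\eta)+H(\zeta)<\lambda\bigl(M(\eta)+M(\zeta)\bigr)+\langle\mu,\eta+\zeta\rangle .
\end{equation}
The curve of Lemma \ref{model}(i) then requires $S(r)\geq cr-O(1)$ for some $c>0$.

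If the condition in (ii) fails for $a$, separate $\Delta-\lambda e_a$ from $\{\gamma:\gamma\geq\mu\}$. This gives $\eta\geq0$ satisfying (\ref{sep}) with $\zeta=0$. The curve of Lemma \ref{model}(ii) with $\Phi(r)=r^2$ requires $S(r)\geq cr^2-O(1)$.

For $k\geq2$, regard these curves as functions of the first coordinate. Each term of (\ref{general}) is then the mean over $\xi$ of the corresponding term of the curve at radius $r|\xi_1|$. So the same lower bounds for $S(r)$ hold with a smaller $c>0$.
\end{proof}

As a consequence, we obtain the best bound for the total defect of each individual family of hypersurfaces.

\begin{corollary}
Let $\Delta=\Delta_1+\cdots+\Delta_q$, and let $\omega$ be the largest $\lambda\geq0$ such that $\lambda(e_a-e_b)\in\Delta-\Delta$ for all $a,b$. The supremum of $\sum_j\delta_j$ over all nonconstant maps $\R^k\to\TP^n$ is $q-\omega$. The supremum over the maps with $T_f(r)/r\to\infty$ is
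$$\max_{0\leq a\leq n}\ \sum_{j=1}^q\Bigl(1-\frac{\deg_{x_a}P_j}{d_j}\Bigr).$$
\end{corollary}

\begin{proof}
Take $c_j=1$ and $\mu=0$. If $\gamma+\lambda e_a$ and $\gamma+\lambda e_b$ lie in $\Delta$ and $a\neq b$, then automatically $\gamma\geq0$. So the condition in Theorem \ref{newton}(i) says that $\lambda\leq\omega$, and hence $\sum_j\delta_j\leq q-\omega$.

If $\lambda>\omega$, take the map constructed from (\ref{sep}). Since $H(\eta)+H(\zeta)\geq0$, we have $M(\eta)+M(\zeta)>0$, so this map is nonconstant. The limits of $N_j/T_f$ exist and have sum less than $\lambda$. Thus $\sum_j\delta_j>q-\lambda$.

The condition in Theorem \ref{newton}(ii) says that $\lambda\leq\sum_jd_j^{-1}\deg_{x_a}P_j$ for every $a$. This gives the second upper bound. It is attained by Lemma \ref{model}(ii) with $\eta=e_a$, $\zeta=0$ and $\Phi(r)=r^2$, for a maximizing index $a$.
\end{proof}

\section{Discussion}

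Theorems \ref{inverse} and \ref{inverse2} settle the inverse problem for curves and targets in general position. Theorem \ref{newton} settles the question of the best linear inequality for any targets and any number of variables. Its conditions do not involve $k$, so (\ref{HCest}) for curves implies (\ref{HCest}) for all $k$.

\medskip

We have not determined the exact set of defect vectors for $k\geq2$. It is strictly larger than for curves when $n\geq2$. Indeed, let $f_i(x)=\langle w_i,x\rangle$, where $w_0,\ldots,w_n\in\R^k$ are the vertices of a convex plane polygon. By Lemma \ref{generic}, there are $n(n+1)$ hyperplanes in general position such that each $n$-element subset of $\{0,\ldots,n\}$ is the support of $n$ of them. All of these hyperplanes are deficient, since removing a vertex strictly decreases the mean of $\max_i\langle w_i,\xi\rangle$ over the unit sphere.

No larger number can occur. A deficient hypersurface must lack the pure power of some variable, and by Lemma \ref{faces} this happens at most $n$ times for each variable. The sharp bound for the number of deficient hypersurfaces in general position is therefore $2n$ for $k=1$ and $n(n+1)$ for $k\geq2$.

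\end{document}
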